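\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-nn}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\kk}{\Bbbk}
\newcommand{\ox}{\otimes}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\inv}{^{-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tX}{\widetilde X}

\begin{document}
\title[Lifting stable equivalences to coverings]
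{Lifting stable equivalences of Morita type to coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asashiba and Pan showed that a $G$-graded stable equivalence of Morita type
lifts to a $G$-invariant one between the smash products.
For finite-dimensional algebras over an algebraically closed field $\kk$,
we determine the groups $G$ for which the hypothesis that the equivalence
is graded can be removed.
They are exactly the groups in which every nontrivial finitely generated
subgroup $H$ satisfies $H^1(H,\kk)\ne0$.
For these groups, which include the free groups and, in characteristic $p$,
the finite $p$-groups, every stable equivalence of Morita type induces a
bijection between the equivalence classes of $G$-gradings of the two algebras,
and between their Galois coverings with group $G$.
The same condition characterizes the groups for which all rigid modules are
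gradable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\ge0$, and
let $G$ be a group.
Unless we say otherwise, algebras and modules are finite-dimensional over $\kk$.

The Galois coverings of Gabriel \cite{Ga} can be described by gradings:
a covering of an algebra $A$ with group $G$ is the smash product $A\#G$ for a
$G$-grading of $A$ \cite{Gr,CM}.
Asashiba \cite{As} made the orbit and smash product constructions into inverse
$2$-equivalences, and Asashiba and Pan \cite{AP} extended them to bimodules.
Their main theorem \cite[Theorem 8.6]{AP} concerns $G$-graded categories
$A$ and $B$ that are projective over a commutative base ring.
It says that there is a $G$-invariant stable equivalence of Morita type between
$A\#G$ and $B\#G$ if and only if there is a \emph{$G$-graded} stable
equivalence of Morita type between $A$ and $B$.

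To apply that theorem one must first find compatible gradings on both algebras
and both bimodules.
We ask when a grading of $A$ and an ordinary stable equivalence of Morita type
are enough.
Call $G$ \emph{locally $\kk$-indicable} if every nontrivial finitely generated
subgroup has a nonzero homomorphism to the additive group of $\kk$.
This means that each such subgroup maps onto $\bbZ$ if $p=0$, and onto
$\bbZ/p$ if $p>0$. These are the locally indicable and the locally
$p$-indicable groups of group theory (see \cite{HS}).
The class contains the free groups and the torsion-free abelian groups, and it
is closed under extensions.
For $p>0$ it also contains every group that is residually a finite $p$-group.
It does not contain every torsion-free group.
Our main result is the following (see Definition \ref{dfn:semt} for the
terminology).

\begin{thm-nn}
The following conditions on $G$ are equivalent.
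\begin{enumerate}
\item $G$ is locally $\kk$-indicable.
\item Let $({}_BM_A,{}_AN_B)$ induce a stable equivalence of Morita type between
algebras $A$ and $B$ without simple blocks.
Then for every $G$-grading of $A$ there are $G$-gradings of $B$, $M$ and $N$
with which $(M,N)$ induces a $G$-graded stable equivalence of Morita type.
\item Let $A$ be a $G$-graded algebra, and let $B$ be stably equivalent of
Morita type to $A$.
Then some algebra $B'$ Morita equivalent to $B$ has a $G$-grading for which
there is a $G$-invariant stable equivalence of Morita type between $A\#G$ and
$B'\#G$.
\item Every module $X$ over a $G$-graded algebra $A$ with $\Ext^1_A(X,X)=0$ is
gradable.
\end{enumerate}
If they hold, then one can take $B'=B$ in $(3)$, and the grading of $B$ in
$(2)$ is unique up to equivalence.
\end{thm-nn}

Thus for these groups the existence of a connected Galois covering with group
$G$ is invariant under stable equivalences of Morita type
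(Corollary \ref{cor:Galois}).
For an arbitrary group we show that an equivalence lifts to Galois coverings
exactly when the images of the simple modules are gradable
(Theorem \ref{thm:criterion}).
We also note that the projectivity hypothesis in \cite[Theorem 8.6]{AP} is not
needed (Proposition \ref{prp:smash}).
Singular equivalences are not treated here.

The closest earlier results are as follows.
Rouquier \cite{Ro} proved that the identity component of the outer automorphism
group is invariant under stable equivalences of Morita type between
self-injective algebras, and used this to transfer $\bbZ$-gradings.
Pan \cite{Pa} extended the invariance, at the level of group schemes, to all
finite-dimensional algebras over a perfect field.
This approach regards a grading as an action of a diagonalizable group, so it
concerns abelian $G$.
What is new in $(1)\Rightarrow(2)$ is the non-abelian case.
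Condition (4) was known for $\bbZ$ when $p=0$ and for $\bbZ/p$ when $p>0$, by an
argument of Crawley-Boevey (see \cite{LM}).
Paquette, Prasad and Wehlau \cite{PPW} proved it for Galois coverings with
finitely generated free group.
Le Meur \cite{LM} compared the coverings of an algebra with those of the
endomorphism algebra of a tilting module, under a connectedness hypothesis on
the poset of tilting modules.
Our examples show that his comparison fails for general tilting modules, and
that simple connectedness is not a derived invariant (Remark \ref{rmk:sc}).

Here is an outline of the proof.
Sect.\ 1 collects facts on graded bimodules and stable equivalences.
In Sect.\ 2 we attach to an indecomposable module a subgroup of $G$ that
obstructs its gradability.
This combines Crawley-Boevey's eigenvalue argument with the idea of the tower
constructions of Papakyriakopoulos and Howie \cite{Ho}.
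In Sect.\ 3 we show that these subgroups are finite for the images of simple
modules. This gives a graded quotient of $B$, whose grading we lift to $B$.
The lifting is in the spirit of Laudal's noncommutative deformation theory
\cite{La}.
Sect.\ 4 derives the positive results, and Sect.\ 5 gives counterexamples for
all the remaining groups.

\section{Preliminaries}

Modules are left modules, $\ox$ means $\ox_\kk$, and $D=\Hom_\kk(-,\kk)$.
A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$.

\subsection{\texorpdfstring{$G$}{G}-graded bimodules}

We write gradings as $V=\bigoplus_{g\in G}V^g$, and we put $V^g\ox W^h$ in
degree $gh$.
A bimodule ${}_AL_C$ over graded algebras is \emph{graded} if it has a grading
with $A^gL^hC^t\subseteq L^{ght}$.
A module or bimodule is \emph{gradable} if it admits a grading.
Tensor products of graded bimodules are graded.
So is the $C$-$A$-bimodule $L^\vee:=\Hom_{C\op}(L,C)$, where $\lambda$ has
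degree $g$ if $\lambda(L^h)\subseteq C^{gh}$ for all $h$.
The evaluation $L^\vee\ox_AL\to C$ preserves degrees.
If $L_C$ is projective, so does the coevaluation
$A\to\End_{C\op}(L)=L\ox_CL^\vee$.

For a linear map $\phi$ between graded spaces, put
$\phi^\circ:=\sum_g\mathrm{pr}_g\,\phi\,\mathrm{pr}_g$, where $\mathrm{pr}_g$ is
the projection onto degree $g$.

\begin{lem}\label{lem:circ}
We have $(1\ox\phi\ox1)^\circ=1\ox\phi^\circ\ox1$, and
$(\alpha\phi\beta)^\circ=\alpha\phi^\circ\beta$ if $\alpha$ and $\beta$ preserve
degrees.
If $\phi$ is a homomorphism between graded modules or bimodules, then so is
$\phi^\circ$.
A degree-preserving homomorphism that has a section or a retraction has a
degree-preserving one.
\end{lem}

\begin{proof}
The first formula follows from cancellation in $G$, and the second is immediate.
For the other assertions, apply these formulas to the equations that define a
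homomorphism, a section or a retraction.
\end{proof}

In particular, a graded module or bimodule is finitely generated projective in
the graded sense if and only if it is so in the ungraded sense.

\begin{dfn}\label{dfn:gradings}
(1) Two $G$-gradings $A'$ and $A''$ of an algebra $A$ are \emph{equivalent} if
the regular bimodule $A$ is gradable as an $A'$-$A''$-bimodule.

(2) A grading of $A$ is \emph{elementary} if $1$ is a sum of orthogonal
idempotents $e_x\in A^1$ that are primitive in $A$.

(3) A grading of a basic algebra $A$ is a \emph{Galois grading} if
$A^g\subseteq\rad A$ for all $g\ne1$.
Equivalently, every simple module is gradable.
\end{dfn}

Tensor products and duals show that (1) is an equivalence relation.
Equivalent gradings have the same gradable modules and equivalent categories of
graded modules.
Conjugating a grading by a unit gives an equivalent grading.
So does a \emph{change of gauge}: given idempotents $e_x$ as in (2) and elements
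$t_x\in G$, move $e_yA^ge_x$ to degree $t_y\inv gt_x$.

Galois gradings are elementary, because idempotents lift along the surjection
$A^1\to A/\rad A$.
Regard a basic algebra $A$ as a category with objects $e_x$.
Its Galois coverings with group $G$ by locally bounded categories are then the
functors $A\#G\to A$ given by the Galois gradings \cite{Gr,CM}.

For a graded module $Z$, the algebra $\End_A(Z)\op$ is graded. Its elements of
degree $g$ are those that map each $Z^h$ to $Z^{hg}$.
The \emph{stabilizer} of $Z$ is the group of degrees of its homogeneous
automorphisms, that is, its stabilizer under grading shifts.
We use the following form of the graded Wedderburn theorem
(see \cite[Chapter 2]{NV}).

\begin{quote}
(W) Let $J$ be the intersection of the annihilators of the graded simple
$A$-modules. Then $J$ is a nilpotent graded ideal, and every graded
$A/J$-module is graded semisimple.
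We have $A/J\cong\prod_Z\End_{D_Z}(Z)$, where $Z$ runs over the graded simple
modules up to shift, and $D_Z=\End_A(Z)\op$ is a twisted group algebra of the
finite stabilizer $H_Z$ of $Z$.
\end{quote}

If $H_Z$ is cyclic or a $p$-group, then $H^2(H_Z,\kk^\times)=0$, and hence
$D_Z\cong\kk H_Z$.
For $p=0$, a $p$-group means the trivial group.

\begin{lem}\label{lem:elementary}
Assume that every finite subgroup of $G$ is a $p$-group.
Then every $G$-grading of an algebra $A$ is elementary.
The assumption holds if $G$ is locally $\kk$-indicable.
\end{lem}

\begin{proof}
Each $D_Z$ in (W) is local.
The diagonal matrix units for a homogeneous $D_Z$-basis of $Z$ are therefore
primitive idempotents of degree $1$.
Lift them along $A^1\to(A/J)^1$.
For the last assertion, note that a group of prime order different from $p$ has
no nonzero homomorphism to $\kk$.
\end{proof}

\begin{lem}\label{lem:cancel}
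Let $A$ and $B$ have elementary gradings.
Then every projective $A$-$B$-bimodule $P$ is gradable.
If $Y$ is a bimodule such that $Y\oplus P$ is gradable, then $Y$ is gradable.
\end{lem}

\begin{proof}
An indecomposable projective bimodule has the form $Ae\ox fB$ with primitive
idempotents $e,f$ of degree $1$.
For each $t\in G$ it has a grading with $A^ge\ox fB^h$ in degree $gth$.

Let $Z$ be a graded bimodule and $\phi\colon Z\to Ae\ox fB$ an epimorphism.
Let $\phi_t$ be the map $\phi^\circ$ formed with the grading given by $t$.
Then $\phi=\sum_t\phi_t$, and the sum is finite.
Since $Ae\ox fB$ has a unique maximal sub-bimodule, some $\phi_t$ is surjective.
Thus $Z\cong\Ker\phi_t\oplus(Ae\ox fB)$ with $\Ker\phi_t$ graded.
By induction and the Krull--Schmidt theorem, the bimodule obtained from $Z$ by
deleting all projective summands is gradable.
The assertion follows.
\end{proof}

\subsection{Stable equivalences of Morita type}

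\begin{dfn}\label{dfn:semt}
A pair $({}_BM_A,{}_AN_B)$ of bimodules, finitely generated projective on each
side, induces a \emph{stable equivalence of Morita type} if
\[
N\ox_BM\cong A\oplus P,\qquad M\ox_AN\cong B\oplus Q
\]
for some finitely generated projective bimodules $P$ and $Q$.
The equivalence is \emph{$G$-graded} if all these data are graded and the
isomorphisms preserve degrees.

Between categories $R,S$ with $G$-actions, a \emph{$G$-invariant} equivalence is
defined in the same way, using bimodules with a compatible $G$-action
\cite[Definition 8.4]{AP}.
There the finitely generated projective $R$-$R$-bimodules are the summands of
finite sums of the bimodules $\bigoplus_{g\in G}R(gy,-)\ox R(-,gx)$.
\end{dfn}

Recall that $A\#G$ has objects $x^{(g)}$ for $x$ an object of $A$ and $g\in G$,
and that $(A\#G)(x^{(g)},y^{(h)})=A(x,y)^{h\inv g}$.
The smash product $M\#G$ of a graded bimodule is defined by the same formula.
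The next statement is \cite[Theorem 8.6(2)]{AP} without its projectivity
hypothesis.

\begin{prp}\label{prp:smash}
Let $A$ and $B$ be $G$-graded small categories over any commutative ring.
A pair $(M,N)$ of graded bimodules induces a $G$-graded stable equivalence of
Morita type if and only if $(M\#G,N\#G)$ induces a $G$-invariant one.
Up to isomorphism, every $G$-invariant stable equivalence of Morita type between
$A\#G$ and $B\#G$ arises in this way.
\end{prp}

\begin{proof}
By \cite[Theorem 5.3 and Proposition 7.1]{AP}, the functor $?\#G$ is an
equivalence from graded bimodules to $G$-invariant bimodules, and it commutes
with tensor products.
These results do not assume projectivity.
The functor sends regular bimodules to regular bimodules.
It sends $A(y,-)\ox A(-,x)$, with its generator in degree $t$, to
\[
\textstyle\bigoplus_{g\in G}(A\#G)(y^{(g)},-)\ox(A\#G)(-,x^{(gt)}).
\]
So the finitely generated projective bimodules on the two sides correspond.

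It remains to compare one-sided projectivity.
Modules over $B\#G$ are the same as graded $B$-modules, and the component of
$M\#G$ at $x^{(g)}$ corresponds to a shift of the component $M_x$ of $M$ at $x$.
Lemma \ref{lem:circ} holds in this generality with the same proof.
Hence the former component is finitely generated projective if and only if $M_x$
is. The other three one-sided modules are treated in the same way.
\end{proof}

We call a pair $({}_BM_A,{}_AN_B)$ \emph{reduced} if the algebras $A,B$ have no
simple block, the bimodules $M,N$ are projective on each side and have no
nonzero projective summand, and $N\ox_BM\cong A$ and $M\ox_AN\cong B$ in the
stable categories of bimodules.
The following lemma is essentially due to Dugas and Mart\'inez-Villa \cite{DM}.

\begin{lem}\label{lem:adjoint}
Let $(M,N)$ be a reduced pair.
Then $M\cong N^\vee$, the evaluation $\ep\colon M\ox_AN\to B$ is a split
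epimorphism with projective kernel, and the coevaluation
$\eta\colon A\to N\ox_BM$ is a split monomorphism with projective cokernel.
If $A$, $B$ and $N$ are graded, then $(N^\vee,N)$ induces a $G$-graded stable
equivalence of Morita type.
\end{lem}

\begin{proof}
Consider the bicategory of algebras, bimodules that are projective on each side,
and homomorphisms modulo those factoring through projective bimodules.
In it, $M$ and $N$ are inverse equivalences.
Every equivalence in a bicategory can be made into an adjoint equivalence.
So there are stable isomorphisms $\eta$ and $\ep$ such that
$u=(\ep\ox1)(1\ox\eta)\in\End(M)$ and $v=(1\ox\ep)(\eta\ox1)\in\End(N)$ are
stably equal to the identities.
As $M$ and $N$ have no projective summands, $u$ and $v$ are invertible.

Replace $\eta$ by $(1\ox u\inv)\eta$, which has the same stable class.
Then $u=1$. This forces $v$ to be idempotent, so $v=1$.
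Thus $\ep$ identifies $M$ with $N^\vee$, and $\ep,\eta$ become the evaluation
and the coevaluation.
The bimodules $A$ and $B$ have no projective summands, because there are no
simple blocks.
Hence the stable isomorphisms $\ep$ and $\eta$ split as asserted.
The last assertion follows from Lemma \ref{lem:circ}.
\end{proof}

\section{Gradings by \texorpdfstring{$G$}{G}-sets}

In this section $A$ is a $G$-graded algebra.
For a left $G$-set $\Omega$, an \emph{$\Omega$-grading} of an $A$-module $X$ is a
decomposition $X=\bigoplus_{\omega\in\Omega}X^\omega$ with
$A^gX^\omega\subseteq X^{g\omega}$.
For a group $H$ and $\chi\in\Hom(H,\kk)$, let $V_\chi$ be the $\kk H$-module with
basis $v_0,v_1$ and action $hv_0=v_0+\chi(h)v_1$, $hv_1=v_1$.
It is a self-extension of the trivial module $\kk$.

\begin{prp}\label{prp:tower}
Let $X$ be an indecomposable $A$-module.
There exist a finitely generated subgroup $H\le G$ and a $G$-graded
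$A$-$\kk H$-bimodule $\tX$, free of finite rank over $\kk H$ (so possibly
infinite-dimensional), with the following properties.
\begin{enumerate}
\item $\tX\ox_{\kk H}\kk\cong X$.
\item If $0\ne\chi\in\Hom(H,\kk)$, then the exact sequence of $A$-modules
\[
0\to X\to\tX\ox_{\kk H}V_\chi\to X\to0
\]
does not split.
\end{enumerate}
\end{prp}

\begin{proof}
The module $X$ has a grading by a one-point $G$-set.
Among all gradings of $X$ by $G$-sets, choose one with the largest number of
nonzero components, and call these $X_i=X^{\omega_i}$ $(1\le i\le r)$.

Form a graph with vertices $1,\dots,r$ and an edge $i\xrightarrow{g}j$ whenever
$0\ne A^gX_i\subseteq X_j$.
It is finite since $A$ is finite-dimensional, and connected since $X$ is
indecomposable.
Fix a spanning tree. Define $t_i\in G$ by $t_1=1$ and by $t_j=gt_i$ for each edge
$i\xrightarrow{g}j$ of the tree.
Then $\omega_i=t_i\omega_1$.
For an arbitrary edge $e\colon i\xrightarrow{g}j$ put $h_e:=t_j\inv gt_i$, and
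let $H$ be the subgroup generated by the $h_e$.
Since $H$ fixes $\omega_1$, the cosets $t_iH$ are distinct.
Set
\[
\tX:=\bigoplus_{i=1}^rX_i\ox\kk[t_iH],\qquad
a(x\ox t)h:=ax\ox gth,\qquad \deg(x\ox t):=t
\]
for $a\in A^g$, $x\in X_i$, $t\in t_iH$ and $h\in H$.
This is a graded bimodule, free of finite rank over $\kk H$, and (1) holds.

Suppose that the sequence in (2) splits for some $\chi$.
Using the representatives $t_i$, identify its middle term with $X\ox V_\chi$.
A section has the form $x\mapsto x\ox v_0+\theta(x)\ox v_1$ with
$\theta\in\End_\kk(X)$, and its $A$-linearity gives
\begin{equation}\label{eq:theta}
\theta(ax)=a\theta(x)+\chi(h_e)ax
\qquad(e\colon i\xrightarrow{g}j,\ a\in A^g,\ x\in X_i).
\end{equation}
We have $\mathrm{pr}_{g\omega}\,a=a\,\mathrm{pr}_\omega$ for $a\in A^g$.
So \eqref{eq:theta} remains true when $\theta$ is replaced by
$\sum_\omega\mathrm{pr}_\omega\theta\,\mathrm{pr}_\omega$, and we may assume that
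$\theta$ preserves every $X_i$.
Let $X_{i,\lambda}$ be the generalized eigenspace of $\theta$ on $X_i$ for
$\lambda\in\kk$.
By \eqref{eq:theta},
\[
A^gX_{i,\lambda}\subseteq X_{j,\lambda+\chi(h_e)}.
\]

Let $\Omega'$ be the quotient of the $G$-set $G\times\kk$ by the relations
$(th,\lambda)\sim(t,\lambda+\chi(h))$ for $h\in H$.
Placing $X_{i,\lambda}$ in degree $[t_i,\lambda]$ gives an $\Omega'$-grading of
$X$, and these degrees are pairwise distinct.
By the maximality of $r$, the map $\theta$ has a single eigenvalue $\lambda_i$ on
each $X_i$.
Hence $\chi(h_e)=\lambda_j-\lambda_i$ for every edge $e$ from $i$ to $j$.
The edges of the tree have $h_e=1$, so all $\lambda_i$ are equal.
Therefore $\chi$ vanishes on every $h_e$, and $\chi=0$.
\end{proof}

\begin{cor}\label{cor:rigid}
If $G$ is locally $\kk$-indicable, then every rigid $A$-module is gradable.
\end{cor}

\begin{proof}
We may assume that the module $X$ is indecomposable.
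In Proposition \ref{prp:tower}, rigidity gives $\Hom(H,\kk)=0$.
Thus $H=1$ and $X\cong\tX$.
\end{proof}

\section{Lifting of gradings}

In this section $({}_BM_A,{}_AN_B)$ is a reduced pair.
We identify $M$ with $N^\vee$ and put $Q:=\Ker\ep$, so that
$M\ox_AN=B\oplus Q$ with $Q$ projective.
The exact functor $F:=N\ox_B-$ is right adjoint to $M\ox_A-$, with counit
induced by $\ep$.

\subsection{Square-zero extensions}

\begin{dfn}
Let $C$ be an algebra, $L$ an $A$-$C$-bimodule and $T$ a $C$-$C$-bimodule.
An \emph{extension of $(C,L)$ by $T$} consists of
\begin{itemize}
\item a surjective algebra homomorphism $C'\to C$ whose kernel has square zero
and is identified with $T$ as a bimodule; and
\item an exact sequence $0\to L\ox_CT\to L'\to L\to0$ of $A$-$C'$-bimodules such
that $l't=l\ox t$ whenever $t\in T$ and $l'\in L'$ has image $l\in L$.
\end{itemize}
\end{dfn}

For example, let $T$ be a square-zero ideal of $C'$, and let $L'$ be an
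$A$-$C'$-bimodule that is projective over $C'$.
Then $(C',L')$ is an extension of $(C'/T,L'/L'T)$ by $T$.

\begin{lem}\label{lem:versal}
Let $\pi\colon B\to C$ be an algebra homomorphism, let $L=N\ox_BC$, and let
$(C',L')$ be an extension of $(C,L)$ by $T$.
Then $\pi$ lifts to an algebra homomorphism $\phi\colon B\to C'$ for which the
canonical map $N\to L$ lifts to an $A$-$B$-bimodule homomorphism
$\psi\colon N\to L'$.
The map $n\ox c'\mapsto\psi(n)c'$ is an isomorphism $N\ox_BC'\to L'$, and it
identifies $F(0\to T\to C'\to C\to0)$ with the given exact sequence.
\end{lem}

\begin{proof}
Note that $L\ox_CT=N\ox_BT$.
Make $E:=\Hom_A(N,N\ox_BT)$ into a $B$-$B$-bimodule by
$(b\beta b')(n)=\beta(nb)b'$, and define $\iota\colon T\to E$ by
$\iota(t)(n)=n\ox t$.
The adjunction isomorphism $E\cong\Hom_B(M\ox_AN,T)$ identifies $\iota$ with
$\Hom_B(\ep,T)$.
Thus $\iota$ is injective, and we have a bimodule decomposition
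\[
E=\iota(T)\oplus E',\qquad E'\cong\Hom_B(Q,T).
\]
Every derivation $d\colon B\to E'$ is inner.
Indeed, since $Q$ is projective, it suffices to check this for
$\Hom_B(B\ox B,T)=\Hom_\kk(B,T)$ in place of $E'$.
There $d(b)=b\beta-\beta b$ with $\beta(x):=d(x)(1)$.

Choose a linear lift $\phi\colon B\to C'$ of $\pi$.
Since ${}_AN$ is projective, we can also choose an $A$-linear lift
$\psi\colon N\to L'$ of $N\to L$.
Define $f\colon B\ox B\to T$ and $d\colon B\to E$ by
\[
f(b,b')=\phi(b)\phi(b')-\phi(bb'),\qquad d(b)(n)=\psi(n)\phi(b)-\psi(nb).
\]
Expanding the definitions gives
\begin{equation}\label{eq:d}
d(b)b'+b\,d(b')-d(bb')=\iota f(b,b').
\end{equation}
If we subtract a linear map $\alpha\colon B\to T$ from $\phi$, then $d$ changes
to $d-\iota\alpha$.
So we may assume that $d(B)\subseteq E'$.
The two sides of \eqref{eq:d} then lie in complementary summands, so both vanish.
Thus $\phi$ is multiplicative, and $\phi(1)=1$ because $\phi(1)$ is an idempotent
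lifting $1$.
Also $d$ is a derivation, say $d(b)=b\beta-\beta b$ with $\beta\in E'$.
Replacing $\psi$ by $\psi+\beta$ makes $d=0$, so that $\psi$ is a bimodule
homomorphism.
Finally, $N\ox_BC'\to L'$ induces the identity on $N\ox_BT$ and on $L$, and hence
it is bijective.
\end{proof}

\subsection{Lifting along a nilpotent ideal}

From now on $A$ is $G$-graded. The next result holds for every group $G$.

\begin{prp}\label{prp:nilpotent}
Let $I$ be a nilpotent ideal of $B$.
Suppose that $B/I$ is a graded algebra and that $N/NI$ is a graded
$A$-$(B/I)$-bimodule.
Then the algebra $B$ and the bimodule $N$ have gradings for which the projections
$B\to B/I$ and $N\to N/NI$ preserve degrees.
\end{prp}

\begin{proof}
It is enough to lift the gradings to $(B/I^2,N/NI^2)$, since we can then repeat
the argument with $I^2,I^4,\dots$.
Put $C:=B/I$, $L:=N/NI$ and $T:=I/I^2$.

\emph{Step 1: extensions in coordinates.}
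Given an extension $(C',L')$ of $(C,L)$ by $T$, choose linear splittings
$C'=C\oplus T$ and $L'=L\oplus(L\ox_CT)$ with $1=(1,0)$.
The structure maps take the form
\begin{align*}
(c,t)(c',t')&=(cc',\ ct'+tc'+f(c,c')),\\
a(l,z)&=(al,\ az+u(a,l)),\\
(l,z)(c,t)&=(lc,\ zc+l\ox t+v(l,c))
\end{align*}
for linear maps $f\colon C\ox C\to T$, $u\colon A\ox L\to L\ox_CT$ and
$v\colon L\ox C\to L\ox_CT$.
A triple $(f,u,v)$ defines an extension by these formulas exactly when
$f(1,c)$, $f(c,1)$, $u(1,l)$ and $v(l,1)$ vanish and
\begin{equation}\label{eq:cocycle}
\begin{aligned}
cf(c',c'')+f(c,c'c'')&=f(c,c')c''+f(cc',c''),\\
u(aa',l)&=au(a',l)+u(a,a'l),\\
u(a,l)c+v(al,c)&=av(l,c)+u(a,lc),\\
v(l,c)c'+v(lc,c')&=l\ox f(c,c')+v(l,cc').
\end{aligned}
\end{equation}
We call such triples \emph{cocycles}. They form a vector space.

\emph{Step 2: an invariant of extensions.}
Put $W:=\Tor_1^A(L^\vee,L)$.
It is the first homology of the bar complex $L^\vee\ox A^{\ox\bullet}\ox L$, so
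it is a graded $C$-$C$-bimodule.
For an extension $(C',L')$, let $\kappa$ be the composite
\[
\kappa\colon W\longrightarrow L^\vee\ox_AL\ox_CT\longrightarrow T
\]
of the connecting homomorphism and the evaluation.
Up to a fixed sign, $\kappa$ is induced on cycles by
\begin{equation}\label{eq:kappa}
L^\vee\ox A\ox L\xrightarrow{\,1\ox u\,}L^\vee\ox(L\ox_CT)\longrightarrow T.
\end{equation}
We write $\kappa=\kappa(u)$; it is linear in $u$.

We have $L^\vee\cong C\ox_BM$.
Hence $L^\vee\ox_AN\cong C\oplus(C\ox_BQ)$, and $C\ox_BQ$ is a projective right
$B$-module.
Since $F$ is exact and preserves projectives, $\ep$ induces natural $C$-linear
maps
\[
\Tor_i^A(L^\vee,FY)=\Tor_i^B(L^\vee\ox_AN,Y)\longrightarrow\Tor_i^B(C,Y)
\]
for all $B$-modules $Y$.
They commute with connecting homomorphisms and are bijective for $i\ge1$.
For $i=0$ and $Y=T$, the map is the evaluation used above.
For $i=1$ and $Y=C$, we obtain an isomorphism of $C$-$C$-bimodules
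\[
\gamma\colon W\longrightarrow\Tor_1^B(C,C)=I/I^2=T.
\]

Now let $\phi\colon B\to C'$ be given by Lemma \ref{lem:versal}, and let
$\bar\phi\colon I/I^2\to T$ be induced by $\phi|_I$.
The map $\phi$ gives a morphism of exact sequences of $B$-modules from
$0\to I\to B\to C\to0$ to $0\to T\to C'\to C\to0$.
So the connecting map $\Tor_1^B(C,C)\to T$ of the latter sequence is $\bar\phi$.
By the last assertion of Lemma \ref{lem:versal},
\begin{equation}\label{eq:kappa-phi}
\kappa=\bar\phi\,\gamma.
\end{equation}

\emph{Step 3: the grading.}
Give $T$ the grading for which $\gamma$ preserves degrees.
Then $T$ is a graded $C$-$C$-bimodule, and $L\ox_CT$ is graded as well.
Let $(f,u,v)$ be a cocycle of the extension $(B/I^2,N/NI^2)$.
For this extension we may take $\phi$ and $\psi$ to be the projections, so
$\kappa(u)=\gamma$ by \eqref{eq:kappa-phi}.

By Lemma \ref{lem:circ} applied to \eqref{eq:cocycle}, the triple
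$(f^\circ,u^\circ,v^\circ)$ is a cocycle.
By the same lemma applied to \eqref{eq:kappa}, we have
$\kappa(u^\circ)=\kappa(u)^\circ=\gamma$.
Hence the extension $(C',L')$ defined by $(f-f^\circ,u-u^\circ,v-v^\circ)$ has
$\kappa=0$.
Choose $\phi$ and $\psi$ for it as in Lemma \ref{lem:versal}.
By \eqref{eq:kappa-phi} we have $\phi(I)=0$, and so $\psi(NI)=0$.
Thus $\phi$ and $\psi$ induce sections $c\mapsto(c,\alpha(c))$ of $C'\to C$ and
$l\mapsto(l,\beta(l))$ of $L'\to L$ that respect all the products.
Explicitly,
\begin{align*}
(f-f^\circ)(c,c')&=\alpha(cc')-c\alpha(c')-\alpha(c)c',\\
(u-u^\circ)(a,l)&=\beta(al)-a\beta(l),\\
(v-v^\circ)(l,c)&=\beta(lc)-\beta(l)c-l\ox\alpha(c).
\end{align*}
These equations say that $(c,t)\mapsto(c,t+\alpha(c))$ and
$(l,z)\mapsto(l,z+\beta(l))$ form an isomorphism from the extension defined by
$(f^\circ,u^\circ,v^\circ)$ to $(B/I^2,N/NI^2)$.
The former is graded by the direct sum gradings on $C\oplus T$ and
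$L\oplus(L\ox_CT)$, because its structure maps preserve degrees.
\end{proof}

\subsection{A graded quotient of \texorpdfstring{$B$}{B}}

For $p>0$ the radical of a graded algebra need not be graded, as the group
algebra of a $p$-group shows.
So we cannot always take $I=\rad B$ in Proposition \ref{prp:nilpotent}.
The following result provides a suitable ideal.

\begin{prp}\label{prp:quotient}
Assume that $G$ is locally $\kk$-indicable and that $B$ is basic.
Let $S$ be a simple $B$-module.
Then there exist a finite $p$-subgroup $H\le G$ and a surjective homomorphism
$B\to\kk H$ such that the trivial $\kk H$-module restricts to $S$, and the
$A$-$\kk H$-bimodule $N\ox_B\kk H$ is gradable.
\end{prp}

\begin{proof}
Since $F$ induces an equivalence of stable module categories, we have
$X:=FS=X'\oplus X''$, where $X'$ is indecomposable or zero and $X''$ is
projective.
Let $H$ and $\tX'$ be given by Proposition \ref{prp:tower} for $X'$, with $H=1$
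and $\tX'=0$ if $X'=0$.
Grade $X''$ by Corollary \ref{cor:rigid}, and put
$\tX:=\tX'\oplus(X''\ox\kk H)$.
Then $X$, $H$ and $\tX$ satisfy the conclusions of Proposition \ref{prp:tower}.

Let $\fa$ be the augmentation ideal of $\kk H$.
For $n\ge1$ put $C_n:=\kk H/\fa^n$ and $L_n:=\tX\ox_{\kk H}C_n$.
These are finite-dimensional because $H$ is finitely generated.
Since $L_{n+1}$ is free over $C_{n+1}$, the pair $(C_{n+1},L_{n+1})$ is an
extension of $(C_n,L_n)$.
Let $\pi_1\colon B\to C_1=\kk$ be the action on the one-dimensional module $S$,
so that $N\ox_BC_1\cong L_1$.
By Lemma \ref{lem:versal} and induction, $\pi_1$ lifts to homomorphisms
$\pi_n\colon B\to C_n$ with $N\ox_BC_n\cong L_n$ as $A$-$C_n$-bimodules.

We claim that every $\pi_n$ is surjective.
Let $n\ge2$. It suffices to show that $\pi_n$ maps $\Ker\pi_1$ onto $\fa/\fa^2$.
If it does not, some nonzero $\chi\in D(\fa/\fa^2)=\Hom(H,\kk)$ vanishes on the
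image.
Then the self-extension $V_\chi$ splits over $B$.
Hence $\tX\ox_{\kk H}V_\chi\cong N\ox_BV_\chi$ splits over $A$, contrary to
Proposition \ref{prp:tower}(2).
This proves the claim, and therefore
\begin{equation}\label{eq:bound}
\dim\kk H/\fa^n\le\dim B\qquad\text{for all }n.
\end{equation}

If $p=0$ and $H\ne1$, then $H$ maps onto $\bbZ$.
This gives $\dim\kk H/\fa^n\ge n$, contrary to \eqref{eq:bound}. So $H=1$.

Let $p>0$.
The augmentation ideal of a finite $p$-group is nilpotent.
So by \eqref{eq:bound}, every finite $p$-quotient of $H$ has order at most
$\dim B$.
Choose such a quotient $H/H'$ of largest order.
Then $H'$ is finitely generated, and hence $[H',H']H'^p$ is a normal subgroup of
$H$ whose index is a finite power of $p$.
By maximality it equals $H'$, so $\Hom(H',\kk)=0$.
Local $\kk$-indicability now gives $H'=1$.

In both cases $H$ is a finite $p$-group.
Thus $C_n=\kk H$ and $L_n=\tX$ for large $n$, and $\pi_n$ is the required
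homomorphism.
\end{proof}

\section{Applications}

\subsection{Stable equivalences of Morita type}

We begin with a criterion that is valid for every group.

\begin{thm}\label{thm:criterion}
Let $({}_BM_A,{}_AN_B)$ be a reduced pair, where $A$ is $G$-graded and $B$ is
basic. The following are equivalent.
\begin{enumerate}
\item There are a Galois grading of $B$ and gradings of $M$ and $N$ with which
$(M,N)$ induces a $G$-graded stable equivalence of Morita type.
\item The $A$-module $N\ox_BS$ is gradable for every simple $B$-module $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Under (1) every $S$ is gradable, and (2) follows.
Assume (2). Take $I=\rad B$, and put $B/I$ in degree $1$.
Then $N/NI=\bigoplus_SN\ox_BS$ is a gradable $A$-$(B/I)$-bimodule.
Apply Proposition \ref{prp:nilpotent} and Lemma \ref{lem:adjoint}.
Since $B\to B/I$ preserves degrees, $B^g\subseteq\rad B$ for $g\ne1$.
\end{proof}

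\begin{thm}\label{thm:main}
Let $G$ be locally $\kk$-indicable and $A$ a $G$-graded algebra.
Let $(M,N)$ induce a stable equivalence of Morita type between $A$ and an algebra
$B$.
\begin{enumerate}
\item If $A$ and $B$ have no simple block, then $B$, $M$ and $N$ have gradings
with which $(M,N)$ induces a $G$-graded stable equivalence of Morita type.
\item In all cases, $B$ has a grading for which there is a $G$-graded stable
equivalence of Morita type between $A$ and $B$, and hence a $G$-invariant one
between $A\#G$ and $B\#G$.
\end{enumerate}
\end{thm}

\begin{proof}
First suppose that $(M,N)$ is reduced and $B$ is basic.
For each simple $B$-module $S$, up to isomorphism, take a surjection
$B\to\kk H_S$ as in Proposition \ref{prp:quotient}.
The targets are local algebras whose simple modules are distinct over $B$, so the
kernels are pairwise comaximal.
Their intersection $I$ lies in $\rad B$, and
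\[
B/I\cong\prod_S\kk H_S,\qquad N/NI\cong\bigoplus_SN\ox_B\kk H_S.
\]
By Proposition \ref{prp:nilpotent}, $B$ and $N$ can be graded.

Next suppose only that $(M,N)$ is reduced.
Choose an idempotent $e$ with $BeB=B$ and $eBe$ basic.
The pair $(eM,Ne)$ is reduced, so $eBe$ and $Ne$ can be graded.
Grade the projective $eBe$-module $eB$ by Corollary \ref{cor:rigid}.
Then $B=\End_{eBe}(eB)\op$ is a graded algebra, and $N=Ne\ox_{eBe}eB$ is a graded
bimodule.
By Lemma \ref{lem:adjoint}, assertion (1) holds for reduced pairs.

In general, write $A=A_0\times A_1$ and $B=B_0\times B_1$, where $A_1$ and $B_1$
are the products of the simple blocks.
The grading of $A$ is elementary by Lemma \ref{lem:elementary}.
So the central idempotents have degree $1$, and $A_0,A_1$ are graded.
Let $M_0$ and $N_0$ be obtained from $M$ and $N$ by deleting all projective
summands.
The summands $B_1M$, $MA_1$, $A_1N$ and $NB_1$ are projective bimodules.
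Hence $(M_0,N_0)$ is a reduced pair for $A_0$ and $B_0$.
We grade $B_0$, $M_0$ and $N_0$ as above.

(1) Here $A=A_0$ and $B=B_0$.
The deleted summands are gradable by Lemmas \ref{lem:elementary} and
\ref{lem:cancel}.
Restoring them adds only graded projective bimodules to the two tensor products.

(2) Put $B_1$ in degree $1$, and set $M':=M_0\oplus(B\ox A)$ and
$N':=N_0\oplus(A\ox B)$.
Then $N'\ox_BM'\cong A_0\oplus P'$, where $P'$ is a graded projective bimodule
having $A\ox A$ as a graded summand.
Since $A_1$ is separable, it is a graded summand of $A\ox A$ by
Lemma \ref{lem:circ}.
Thus $N'\ox_BM'$ is the sum of $A$ and a graded projective bimodule.
The same argument applies to $M'\ox_AN'$.
Now use Proposition \ref{prp:smash}.
\end{proof}

\subsection{Galois coverings}

Write $\mathrm{Gr}(A,G)$ for the set of equivalence classes of $G$-gradings of
$A$.

\begin{cor}\label{cor:Galois}
Let $G$ be locally $\kk$-indicable, and let $(M,N)$ induce a stable equivalence
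of Morita type between algebras $A$ and $B$ without simple blocks.
\begin{enumerate}
\item There is a bijection $\mathrm{Gr}(A,G)\to\mathrm{Gr}(B,G)$ under which
gradings $A'$ and $B'$ correspond if and only if $N$ is gradable as an
$A'$-$B'$-bimodule.
\item Let $A$ and $B$ be basic and connected.
Then Galois gradings correspond to Galois gradings, and connected coverings
correspond to connected coverings.
There is a $G$-invariant stable equivalence of Morita type between corresponding
coverings.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Gradability of $M$ or $N$ depends only on the equivalence classes of the
gradings.
Given $A'$, Theorem \ref{thm:main} provides $B'$ for which both $M$ and $N$ are
gradable.
Suppose that $N$ is also gradable as an $A'$-$B''$-bimodule.
Then $M\ox_AN\cong B\oplus Q$ is gradable as a $B'$-$B''$-bimodule.
By Lemmas \ref{lem:elementary} and \ref{lem:cancel}, so is $B$.
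Thus $B'$ and $B''$ are equivalent.
This gives a well-defined map, and exchanging the roles of $A$ and $B$ gives its
inverse.

(2) Fix corresponding gradings, and suppose that the one on $A$ is a Galois
grading.
Let $b\in B^g$ with $g\ne1$.
Then $b$ has trace zero on every gradable $B$-module, in particular on every
projective one.
For an $A$-module $X$, a composition series of $X$ gives a filtration of
$M\ox_AX$ with gradable factors.
So $b$ has trace zero on $M\ox_AX$.
Take $X=N\ox_BS$ with $S$ simple.
Then $M\ox_AX$ is the sum of $S$ and a projective module, so $b$ has trace zero
on $S$.
As $\dim S=1$, we conclude that $b\in\rad B$.
The converse is symmetric.

The covering $A\#G$ is disconnected if and only if the grading is equivalent to
one supported in a proper subgroup $H$.
Indeed, a component contains an object $x^{(t_x\inv)}$ over each object $x$ of
$A$, and the change of gauge by the $t_x$ puts the support in the stabilizer of
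that component.
This stabilizer is proper if $A\#G$ is disconnected.
Conversely, if the support lies in $H$, then the category of graded modules
decomposes according to the cosets of $H$.
Since $H$ is locally $\kk$-indicable, Theorem \ref{thm:main} for $H$ and part (1)
show that this property passes between $A$ and $B$.
The last assertion follows from Theorem \ref{thm:main} and
Proposition \ref{prp:smash}.
\end{proof}

\subsection{Derived equivalences}

\begin{cor}
Let $G$ be locally $\kk$-indicable and $A$ a $G$-graded algebra.
Then every tilting complex $T$ over $A$ is gradable.
For the resulting grading of $B=\End(T)\op$, the categories $A\#G$ and $B\#G$ are
derived equivalent.
\end{cor}

\begin{proof}
Complexes supported in a fixed finite interval are modules over $A\ox C$, where
$C$ is the radical square zero algebra of a linearly oriented quiver.
Put $C$ in degree $1$.
As the terms of $T$ are projective, $\Ext^1_{A\ox C}(T,T)$ is the space of
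homotopy classes of maps $T\to T[1]$, which is zero.
So $T$ is gradable by Corollary \ref{cor:rigid}.

For a complex $Z$ of graded modules, the ungraded Hom complex from $T$ to $Z$ is
the direct sum of the graded Hom complexes from the grading shifts of $T$ to $Z$.
Hence these shifts are compact generators of the derived category of $A\#G$, with
no morphisms of nonzero cohomological degree between them.
They form a category equivalent to that of the representable $B\#G$-modules.
A set of compact generators with these properties yields a derived equivalence by
\cite[9.2]{Ke}.
\end{proof}

\section{Examples}

In this section $G$ is \emph{not} locally $\kk$-indicable.
We write $T(\Lambda)=\Lambda\ltimes D\Lambda$ for the trivial extension.
We use two results of Rickard: derived equivalent algebras have derived
equivalent trivial extensions \cite[Theorem 3.1]{R1}, and derived equivalent
self-injective algebras are stably equivalent of Morita type
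\cite[Corollary 5.5]{R2}.
Recall also that a stable equivalence of Morita type between self-injective
algebras preserves $\Ext^1$.

\subsection{A homology sphere}

Choose a finitely generated subgroup $1\ne H\le G$ with $\Hom(H,\kk)=0$, and fix
$n$ generators.
The exponent sum vectors of the relations of $H$ span $\kk^n$.
Choose $n$ relations whose vectors form a basis.
The $2$-complex $K_0$ defined by these generators and relations is $\kk$-acyclic,
and $\pi_1(K_0)$ maps onto $H$.

Following a classical construction, triangulate $K_0$, embed it in
$\mathbb R^5$, and let $K$ be the boundary of a regular neighbourhood.
It is a closed orientable combinatorial $4$-manifold.
By Lefschetz duality it has the $\kk$-cohomology of the $4$-sphere.
By general position, loops in the neighbourhood can be pushed off $K_0$, so
$\pi_1(K)$ maps onto $\pi_1(K_0)$.
We obtain a surjection $\rho\colon\pi_1(K)\to H$.

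Let $\mathcal P$ be the poset of simplices of $K$, and let $\Lambda$ be its
incidence algebra.
It has a basis $a_{\tau\sigma}$ $(\sigma\le\tau)$ with
$a_{\upsilon\tau}a_{\tau\sigma}=a_{\upsilon\sigma}$, and it has finite global
dimension.
Its modules are the functors from $\mathcal P$ to vector spaces.
Let $P_\sigma$ and $I_\sigma$ be the indecomposable projective and injective
modules at $\sigma$, and let $X$ be the constant functor $\kk$.

The order complex of $\mathcal P$ is the barycentric subdivision of $K$.
So $\rho$ is represented by elements $g_{\tau\sigma}\in H$ with
$g_{\upsilon\tau}g_{\tau\sigma}=g_{\upsilon\sigma}$.
Grade $\Lambda$ by $\deg a_{\tau\sigma}=g_{\tau\sigma}$.

\begin{lem}\label{lem:sphere}
The module $X$ is not gradable.
We have $\Ext^*_\Lambda(X,X)=H^*(K,\kk)$ and
$D\Lambda\ox_\Lambda^{\mathbf L}X\cong X[4]$.
In particular, $X$ is rigid.
\end{lem}

\begin{proof}
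In a grading of $X$, each line $X(\sigma)$ would have some degree $t_\sigma$.
Then $g_{\tau\sigma}=t_\tau t_\sigma\inv$, and $\rho$ would be trivial.

The functor $\Ext^*_\Lambda(X,-)$ is the derived inverse limit over $\mathcal P$.
On a module $Y$ it is computed by the complex with terms
$\prod_{\sigma_0<\dots<\sigma_i}Y(\sigma_i)$.
This gives $\Ext^*_\Lambda(X,X)=H^*(K,\kk)$ and
$\Ext^*_\Lambda(X,P_\sigma)=H^*(K,K_\sigma;\kk)$, where $K_\sigma$ is the
complement of the open star of $\sigma$.
The latter is the local cohomology of the manifold $K$ at an interior point of
$\sigma$.
So it is concentrated in degree $4$, where the inclusion $P_\sigma\subseteq X$
maps it isomorphically to $H^4(K,\kk)=\kk$.
These isomorphisms are compatible with the inclusions $P_\tau\subseteq P_\sigma$.
Thus $D\Lambda\ox^{\mathbf L}_\Lambda X=D\,\mathbf R\!\Hom_\Lambda(X,\Lambda)$ is
isomorphic to $X[4]$.
\end{proof}

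\subsection{Two derived equivalent algebras}

Lemma \ref{lem:sphere} says that $X$ is a $4$-spherical object of
$D^b(\Lambda)$.
By Seidel and Thomas \cite[Proposition 2.10]{ST}, there is an autoequivalence of
$D^b(\Lambda)$ sending $Y$ to the cone of the evaluation
$\mathbf R\!\Hom_\Lambda(X,Y)\ox X\to Y$.
It sends $I_\sigma$ to $Y_\sigma[1]$, where $Y_\sigma$ is the kernel of the
surjection $X\to I_\sigma$.
Hence the $Y_\sigma$ generate $D^b(\Lambda)$, and
\begin{equation}\label{eq:Y}
\Ext^*_\Lambda(Y_\sigma,Y_\tau)\cong\Hom_\Lambda(I_\sigma,I_\tau)
\end{equation}
compatibly with composition.
We combine this twist with one-point extensions, as in Barot and Lenzing
\cite{BL}.
Spherical modules were used for other counterexamples in tilting theory by Dugas
\cite{Du}.

Fix a vertex $v$ of $K$, and define two algebras with a new vertex $w$.
\begin{itemize}
\item $\Gamma$ is the incidence algebra of $\mathcal P\sqcup\{w\}$, where
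$w<\sigma$ for all $\sigma\in\mathcal P\setminus\{v\}$.
\item $\Gamma'$ is obtained from $\Lambda$ by adding an arrow $w\to v$ whose
product with every $a_{\sigma v}$ $(\sigma>v)$ is zero.
\end{itemize}

\begin{lem}\label{lem:tilting}
There is a tilting $\Gamma$-module $U$ with $\End_\Gamma(U)\op\cong\Gamma'$.
\end{lem}

\begin{proof}
Regard $\Lambda$-modules as $\Gamma$-modules vanishing at $w$.
This preserves projectives, and hence Ext groups.
The simple $\Gamma$-module $S_w$ is injective, and there is an exact sequence
$0\to Y_v\to P_w\to S_w\to0$.
Put
\[
U:=S_w\oplus P_w\oplus\bigoplus_{\sigma\ne v}Y_\sigma .
\]
The exact sequence shows that $U$ generates $D^b(\Gamma)$.

For all $\sigma\in\mathcal P$ we have
$\Ext^*(P_w,Y_\sigma)=0=\Ext^*(Y_\sigma,S_w)$, and hence
$\Ext^*(Y_\sigma,P_w)=\Ext^*(Y_\sigma,Y_v)$.
Since $v$ is minimal, \eqref{eq:Y} gives $\Ext^*(Y_v,Y_\sigma)=0$ for
$\sigma\ne v$.
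So $\Ext^*(S_w,Y_\sigma)=0$ for $\sigma\ne v$.
The restriction $\Ext^*(P_w,P_w)\to\Ext^*(Y_v,P_w)=\kk$ is bijective, so
$\Ext^*(S_w,P_w)=0$.
Together with \eqref{eq:Y}, this proves that $\Ext^i(U,U)=0$ for $i>0$.

The same computation shows that $P_w$ and the $Y_\sigma$ $(\sigma\ne v)$ form a
category isomorphic to that of the $I_\sigma$, with $P_w$ corresponding to $I_v$.
The only nonzero maps between $S_w$ and these modules are the multiples of
$P_w\to S_w$.
Hence $\End_\Gamma(U)\op\cong\Gamma'$.
\end{proof}

Put $A:=T(\Gamma')$ and $B:=T(\Gamma)$.
These are connected symmetric algebras, and they are stably equivalent of Morita
type by Lemma \ref{lem:tilting} and Rickard's results.
Extend the grading of $\Lambda$ to $\Gamma'$ by giving the new arrow degree $1$.
Extend it to $A$ by putting $D(\Gamma'^g)$ in degree $g\inv$.
This is a Galois grading of $A$.

\begin{prp}\label{prp:counter1}
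No algebra Morita equivalent to $B$ has an elementary $G$-grading for which there
is a $G$-graded stable equivalence of Morita type with $A$.
\end{prp}

\begin{proof}
Suppose that such a grading and such an equivalence $(M,N)$ exist.
Cutting down by an idempotent of degree $1$, we may assume that the algebra is
$B$.
After conjugating the grading, we may also assume that the vertex idempotents
$e_x$ have degree $1$.

\emph{Every rigid $B$-module is gradable.}
For $x<y$, the spaces $e_yBe_x$ and $e_xBe_y$ are spanned by $a_{yx}$ and by the
dual basis element $a_{yx}^*$, respectively.
So these elements are homogeneous.
By a change of gauge, give $a_{\sigma w}$ degree $1$ for all $\sigma\ne v$.
Then $a_{\tau\sigma}$ has degree $1$ whenever $\sigma\ne v$.
The poset $\{\sigma\mid\sigma>v\}$ is connected, since the link of $v$ is a
$3$-sphere.
Hence all $a_{\sigma v}$ $(\sigma>v)$ have the same degree, and a change of gauge
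at $v$ puts all of $\Gamma$ in degree $1$.

The relations $a_{yx}^*a_{yx}=e_x^*$ and $a_{yx}a_{yx}^*=e_y^*$, together with
connectedness, now show that $D\Gamma$ lies in a single degree $g$.
So the grading is induced by $\bbZ\to G$, $1\mapsto g$, from the $\bbZ$-grading
with $\Gamma$ in degree $0$ and $D\Gamma$ in degree $1$.
By Corollary \ref{cor:rigid} for the group $\bbZ$, every rigid $B$-module is
$\bbZ$-gradable, and hence $G$-gradable.

\emph{The module $X$ is rigid over $A$.}
Here $A$ acts through its graded quotient $\Lambda$.
A self-extension $Y$ of $X$ is annihilated by $e_w$, so we may regard it as a
module over $(1-e_w)A(1-e_w)=T(\Lambda)$.
By Lemma \ref{lem:sphere} we have $D\Lambda\ox_\Lambda X=0$, and hence
$D\Lambda\ox_\Lambda Y=0$.
Thus $D\Lambda$ annihilates $Y$.
So $Y$ is an extension of $\Lambda$-modules, and it splits.

It follows that $M\ox_AX$ is rigid, and therefore gradable.
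Then $N\ox_BM\ox_AX$ is gradable, and it is the sum of $X$ and a projective
module.
By Lemma \ref{lem:cancel} for $A$-$\kk$-bimodules, $X$ is gradable.
This contradicts Lemma \ref{lem:sphere}.
\end{proof}

\begin{rmk}\label{rmk:sc}
The change of gauge in this proof shows that every Galois grading of $\Gamma$, by
any group, is equivalent to the trivial one.
So $\Gamma$ is simply connected.
On the other hand, $\Gamma'$ has a connected Galois covering with group $H$,
because $\rho$ is surjective.
One can take $H$ to be the alternating group of degree $5$ in every
characteristic.
Thus simple connectedness is not a derived invariant.
By Lemma \ref{lem:tilting}, the conjectural implication $(P_2)$ of \cite{LM},
that tilting preserves simple connectedness, is false for tilting modules of
finite projective dimension.
We make no claim about projective dimension one.
\end{rmk}

\subsection{Torsion prime to the characteristic}

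If $G$ has a finite subgroup that is not a $p$-group, then gradings need not be
elementary, and Proposition \ref{prp:counter1} does not exclude all of them.
A second example covers this case.

Let $C\le G$ have prime order $\ell\ne p$.
Let $\Lambda_1$ and $\Lambda_2$ be the trivial extensions of the path algebras of
$1\to2\to3$ and $1\to2\leftarrow3$.
They are stably equivalent of Morita type.
Their quivers are connected and have three and four arrows, respectively.
Put
\[
A:=\Lambda_1\ox\kk C\cong\Lambda_1^\ell,\qquad
B:=\Lambda_2\times\Lambda_1^{\ell-1},
\]
and grade $A$ by placing $\Lambda_1\ox c$ in degree $c\in C$.
Then $A$ and $B$ are stably equivalent of Morita type.

\begin{prp}\label{prp:counter2}
No algebra $B'$ Morita equivalent to $B$ has a $G$-grading for which there is a
$G$-graded stable equivalence of Morita type with $A$.
\end{prp}

\begin{proof}
Suppose the contrary.
We obtain equivalences between the stable categories of modules and between those
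of graded modules.
They commute with shifts and with forgetting the grading.

The indecomposable nonprojective $A$-modules are the modules $Y\ox\chi$, where
$Y$ is an indecomposable nonprojective $\Lambda_1$-module and $\chi$ is a linear
character of $C$.
Let $Y_\chi$ be the corresponding indecomposable $B'$-module.
The graded $A$-module $Y\ox\kk C$ is graded indecomposable and nonprojective,
with stabilizer $C$.
So the corresponding graded indecomposable $B'$-module $Z$ has stabilizer $C$.
As an ungraded module, $Z$ is the sum of $\bigoplus_\chi Y_\chi$ and a projective
module.

Assume that one $Y_\chi$ is simple, and let $J$ be the ideal of $B'$ in (W).
The summand $Y_\chi$ of $Z$ is annihilated by $J$ and is not contained in $JZ$.
So the map $\{z\in Z\mid Jz=0\}\to Z/JZ$ is nonzero.
Its source and target are graded semisimple, and hence $Z$ has a graded simple
direct summand.
Thus $Z$ is graded simple.
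By (W), the algebra $B'$ acts on $Z$ through a quotient that is a matrix algebra
over $\kk C$, and this quotient is semisimple.
Therefore all the $Y_\chi$ are simple.

So the set of those $Y$ for which $Y_\chi$ is simple does not depend on $\chi$.
Moreover, $\Ext^1_{B'}(Y_\chi,Y'_{\chi'})$ is $\Ext^1_{\Lambda_1}(Y,Y')$ if
$\chi=\chi'$, and is zero otherwise.
As $B'$ has no simple projective module, its quiver is a disjoint union of $\ell$
copies of a single quiver.
But exactly one component of the quiver of $B$ has four arrows, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem in the introduction]
If (1) holds, then Theorem \ref{thm:main} gives (2), and (3) with $B'=B$.
Corollary \ref{cor:rigid} gives (4), and Corollary \ref{cor:Galois} gives the
uniqueness.

Suppose that (1) fails.
Then (4) fails by Lemma \ref{lem:sphere}.
If every finite subgroup of $G$ is a $p$-group, apply Lemma \ref{lem:elementary}
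and Proposition \ref{prp:counter1}.
Otherwise apply Proposition \ref{prp:counter2}.
In either case we obtain algebras without simple blocks for which (2) fails.
By Proposition \ref{prp:smash}, condition (3) fails for them as well.
\end{proof}

\end{document}
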